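\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bohl}{\Sigma_{\rm Bohl}}
\newcommand{\Lya}{\Sigma_{\rm Lya}}

\begin{document}
\title{A short proof of the Bohl Spectral Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Doan, Palmer and Rasmussen that the Bohl spectrum of a locally integrable linear differential equation in $\R^d$ consists of at most $d$ intervals, with an associated filtration of subspaces. Every component of the Bohl spectrum contains a Lyapunov exponent, and there are at most $d$ of these. The proof also identifies the Bohl filtration as a part of the Lyapunov filtration. We complement it with an explicit bounded planar system whose Bohl spectrum is $[0,1)$.
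\end{abstract}

\maketitle

\section{Introduction}

The oldest spectral theorem for linear nonautonomous differential equations is due to A.M.~Lyapunov \cite{Lya}: the nonzero solutions of a $d$-dimensional system have at most $d$ different upper exponential growth rates. These rates are measured from a fixed initial time. The exponents of P.~Bohl \cite{Bohl} let the initial time vary, and the spectrum of R.J.~Sacker and G.R.~Sell \cite{SS} rests on estimates that are, in addition, uniform over subspaces of solutions.

T.S.~Doan, K.J.~Palmer and M.~Rasmussen \cite{DPR} collected the growth rates of individual solutions over arbitrary long time intervals into the \emph{Bohl spectrum}. Their main result \cite[Theorem~12]{DPR} states that this set is a union of at most $d$ intervals, and that the intervals determine a filtration of $\R^d$. The proof works with the complement of the spectrum. It attaches a subspace to each point of the complement, partitions the complement by the dimension of this subspace, and shows that each part is an interval. The remaining intervals are then counted in four cases, according to which of $\pm\infty$ belong to the spectrum, and the filtration is read off at points in the gaps. A.~Czornik, K.~Kitzing and S.~Siegmund \cite[Theorem~13]{CKS} use the same partition to prove the analogue for difference equations.

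In this paper, we count the spectral intervals directly. The growth rates of one solution form an interval that contains its Lyapunov exponent. The Bohl spectrum is therefore a union of intervals, each of which passes through one of at most $d$ points, and such a union has at most $d$ components. The filtration need not be constructed, since it is a part of Lyapunov's. The analysis of the gaps and the case distinctions disappear, and unbounded coefficients require no separate treatment. The conclusion is also more precise: the number of intervals is at most the number of distinct Lyapunov exponents.

The two facts that we combine are known, and we prove each of them in a few lines. Lemma~\ref{lem:lya} is Lyapunov's theorem with its usual proof (see \cite[Chapter~1]{BP}). Lemma~\ref{lem:int} is contained in \cite[Remark~8(i) and Proposition~9(iii)]{DPR}, and we obtain it by the standard argument for the connectedness of limit sets. Lyapunov exponents also appear in the proofs in \cite{DPR,CKS}, where they serve to show that the sets attached to the gaps are linear subspaces. Our contribution is the observation that the two lemmas already give the whole theorem.

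Sections~\ref{sec2} and~\ref{sec3} contain the definitions of the Lyapunov and the Bohl spectrum, with one lemma on each. In Section~\ref{sec4}, we prove the Spectral Theorem and then give examples of unbounded and non-closed spectral intervals.

\section{The Lyapunov spectrum}\label{sec2}

This section fixes the setting and recalls the Lyapunov filtration.

Let $A:\R_0^+\to\R^{d\times d}$ be locally integrable, where $\R_0^+=[0,\infty)$, and let $X$ be the fundamental matrix of
\begin{equation}\label{eq:sys}
  \dot x=A(t)x
\end{equation}
that equals the identity at $t=0$. We use only that $X(t)$ is invertible and continuous in $t$. Growth rates take values in $\oR:=\R\cup\{-\infty,\infty\}$, which is a compact metric space with the distance $|\arctan\lambda-\arctan\mu|$.

\begin{definition}[Lyapunov spectrum]
  The \emph{Lyapunov exponent} of $\xi\in\R^d\setminus\{0\}$ and the \emph{Lyapunov spectrum} of \eqref{eq:sys} are
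  \[
    \chi(\xi):=\limsup_{t\to\infty}\frac1t\ln\|X(t)\xi\|
    \quad\text{and}\quad
    \Lya:=\{\chi(\xi):\xi\neq0\}\,.
  \]
  We put $\chi(0):=-\infty$ and $\cV_\lambda:=\{\xi\in\R^d:\chi(\xi)\le\lambda\}$ for $\lambda\in\Lya$.
\end{definition}

\begin{lemma}[Lyapunov filtration]\label{lem:lya}
  The sets $\cV_\lambda$, $\lambda\in\Lya$, are nonzero linear subspaces of $\R^d$ that increase strictly with $\lambda$. In particular, $\#\Lya\le d$.
\end{lemma}

\begin{proof}
  The inequality $\|X(t)(a\xi+b\eta)\|\le(|a|+|b|)\max\{\|X(t)\xi\|,\|X(t)\eta\|\}$ gives $\chi(a\xi+b\eta)\le\max\{\chi(\xi),\chi(\eta)\}$, so $\cV_\lambda$ is a subspace. A vector $\xi\ne0$ with $\chi(\xi)=\lambda$ lies in $\cV_\lambda$, but in no $\cV_\mu$ with $\mu<\lambda$. Hence $\lambda\mapsto\dim\cV_\lambda$ is a strictly increasing map from $\Lya$ to $\{1,\dots,d\}$.
\end{proof}

\section{The Bohl spectrum}\label{sec3}

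We now recall the definition from \cite{DPR} and describe the spectrum of a single solution. For $\xi\ne0$, the mean growth rate over $[s,t]$ is
\[
  g_\xi(t,s):=\frac{1}{t-s}\ln\frac{\|X(t)\xi\|}{\|X(s)\xi\|}\,,\qquad t>s\ge0\,.
\]

\begin{definition}[Bohl spectrum]
  For $\xi\ne0$, let $\Sigma_\xi$ be the set of all limits in $\oR$ of sequences $g_\xi(t_n,s_n)$ with $t_n-s_n\to\infty$. The \emph{Bohl spectrum} of \eqref{eq:sys} is
  \[
    \Bohl:=\bigcup_{\xi\ne0}\Sigma_\xi\,.
  \]
\end{definition}

By an \emph{interval} we mean a subset of $\oR$ that contains all points between any two of its points. It may consist of a single point.

\begin{lemma}\label{lem:int}
  For every $\xi\neq0$, the set $\Sigma_\xi$ is an interval containing $\chi(\xi)$.
\end{lemma}

\begin{proof}
  For $n\in\N=\{1,2,\dots\}$, the set $D_n:=\{(t,s):s\ge0,\ t-s\ge n\}$ is convex and $g_\xi$ is continuous on it, so $g_\xi(D_n)$ is an interval. The definition of $\Sigma_\xi$ says that
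  \[
    \Sigma_\xi=\bigcap_{n\in\N}\overline{g_\xi(D_n)}\,,
  \]
  with closures taken in $\oR$. Closures and intersections of intervals are intervals, so $\Sigma_\xi$ is an interval. It contains $\chi(\xi)=\limsup_{t\to\infty}g_\xi(t,0)$, because an upper limit is attained along a sequence.
\end{proof}

\section{Spectral Theorem}\label{sec4}

We now combine the two lemmas. Recall that every subset of $\oR$ is the disjoint union of its \emph{components}, the maximal intervals contained in it. Parts (i) and (ii) below make up \cite[Theorem~12]{DPR}, and part (iii) is the additional information provided by the proof.

\begin{theorem}[Bohl Spectral Theorem]\label{thm}
  For every locally integrable system \eqref{eq:sys}, the following is true.
  \begin{itemize}
  \item[(i)] $\Bohl$ is the union of disjoint nonempty intervals $I_1<\dots<I_k$, not necessarily closed, where $1\le k\le d$. The intervals $I_2,\dots,I_{k-1}$ are bounded.
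  \item[(ii)] There are linear subspaces $\{0\}=\cS_0\subsetneq\cS_1\subsetneq\dots\subsetneq\cS_k=\R^d$ with
  \[
    \cS_i\setminus\{0\}=\{\xi\ne0:\Sigma_\xi\subset I_1\cup\dots\cup I_i\}
    \quad\text{for all } i\in\{1,\dots,k\}\,.
  \]
  \item[(iii)] Each $I_i$ meets $\Lya$, so that $k\le\#\Lya$, and $\cS_i=\cV_{\lambda_i}$ for $\lambda_i:=\max(I_i\cap\Lya)$.
  \end{itemize}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:int}, for every $\xi\ne0$,
  \begin{equation}\label{eq:key}
    \text{$\Sigma_\xi$ lies in the component of $\Bohl$ that contains $\chi(\xi)$.}
  \end{equation}
  Every component meets some $\Sigma_\xi$ and thus contains a point of $\Lya$. By Lemma~\ref{lem:lya}, we can list the components as $I_1<\dots<I_k$ with $1\le k\le\#\Lya\le d$.

  Define $\lambda_i$ and $\cS_i$ as in (iii). Then $\lambda_1<\dots<\lambda_k=\max\Lya$, so Lemma~\ref{lem:lya} gives $\{0\}\subsetneq\cS_1\subsetneq\dots\subsetneq\cS_k=\R^d$. For $\xi\ne0$, it follows from \eqref{eq:key} and the choice of $\lambda_i$ that
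  \[
    \Sigma_\xi\subset I_1\cup\dots\cup I_i
    \iff \chi(\xi)\in I_1\cup\dots\cup I_i
    \iff \chi(\xi)\le\lambda_i\,,
  \]
  which is (ii). Finally, there is a real number between any two components, so $I_2,\dots,I_{k-1}$ are bounded.
\end{proof}

\begin{remark}
  Consider $x(n+1)=A(n)x(n)$, $n\ge0$, with $A(n)$ and $A(n)^{-1}$ bounded. In \cite{CKS}, the role of $\Sigma_\xi$ is played by the closed interval between the lower and the upper limit of $g_\xi(n,m)$ as $n-m\to\infty$. Taking $m=0$ shows that this interval contains $\chi(\xi)$. The proofs of Lemma~\ref{lem:lya} and Theorem~\ref{thm} therefore apply to difference equations without change.
\end{remark}

The theorem allows $I_1$ and $I_k$ to be unbounded, and it allows intervals that are not closed. The remaining two examples, which play no part in its proof, show that these possibilities occur. We use the maximum norm in both. This is legitimate because adding a bounded function to $\ln\|X(\cdot)\xi\|$ does not change $\Sigma_\xi$.

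\begin{example}
  Let $A(t)=\operatorname{diag}(-2t,0,2t)$. For $\xi\ne0$, the function $\ln\|X(t)\xi\|$ differs by a bounded function from $-t^2$, $0$ or $t^2$, according to the position of the last nonzero coordinate of $\xi$. Hence $I_1=\{-\infty\}$, $I_2=\{0\}$ and $I_3=\{\infty\}$.
\end{example}

In \cite[Example~14]{DPR}, the existence of a non-closed Bohl spectrum is deduced from a realization theorem of E.A.~Barabanov and A.V.~Konyukh \cite{BK}. The following construction is explicit.

\begin{example}
  Let $r_n:=n/(n+1)$, and let $(n_j)_{j\in\N}$ be the sequence $1,1,2,1,2,3,\dots$, which satisfies $n_j\le j$ and takes every value in $\N$ infinitely often. We define continuous piecewise linear functions $c:\R_0^+\to[0,1]$ and $h:\R_0^+\to\R_0^+$ in consecutive stages, starting from $c(0)=h(0)=0$. Stage $j$ has four steps, and $c$ is constant during the last three:
  \begin{itemize}
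  \item[(a)] $c$ moves linearly to $1/n_j$ in unit time, while $h=0$;
  \item[(b)] $h$ rises from $0$ to $2j$ with slope $1/j$;
  \item[(c)] $h$ falls from $2j$ to $j$ with slope $-r_{n_j}$;
  \item[(d)] $h$ falls from $j$ to $0$ with slope $-1/j$.
  \end{itemize}
  Since $h=0$ wherever $\dot c\ne0$, the bounded system with
  \[
    A(t)=\begin{pmatrix}0&-\dot c(t)\\0&-\dot h(t)\end{pmatrix}
    \quad\text{has}\quad
    X(t)=\begin{pmatrix}1&-c(t)\\0&e^{-h(t)}\end{pmatrix}.
  \]
  We show that $\Bohl=[0,1)$. Up to a scalar factor, every $\xi\ne0$ is $(1,0)$ or of the form $(u,1)$. For $(1,0)$, and for $(u,1)$ with $u\notin[0,1]$, the function $f(t):=\ln\|X(t)\xi\|$ is bounded, so $\Sigma_\xi=\{0\}$.

  Now let $\xi=(u,1)$ with $u\in[0,1]$, so that $f=\max\{\ln|u-c|,-h\}$, where $\ln0=-\infty$. In step (a) we have $f=0$, which shows that $0\in\Sigma_\xi$. In steps (b) and (d) we have $|\dot f|\le1/j$. For all large $j$, either $|u-1/n_j|\ge e^{-j}$ or $u=1/n_j$. This follows for $u=0$ from $n_j\le j$, and for $u>0$ from the fact that $u$ is not an accumulation point of $\{1/n:n\in\N\}$. During step (c), which lasts longer than $j$, we have $\dot f=0$ in the first case and $\dot f=r_{n_j}$ in the second.

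  The number $g_\xi(t,s)$ is the mean of $\dot f$ over $[s,t]$, and finitely many stages do not affect its limits as $t-s\to\infty$. Hence $\Sigma_\xi=\{0\}$ unless $u=1/n$ for some $n\in\N$, and in that case $\{0,r_n\}\subset\Sigma_\xi\subset[0,r_n]$. By Lemma~\ref{lem:int},
  \[
    \Bohl=\bigcup_{n\in\N}\,[0,r_n]=[0,1)\,.
  \]
\end{example}

\begin{thebibliography}{DPR17}

\bibitem[BK94]{BK}
E.A.~Barabanov and A.V.~Konyukh, \emph{Uniform exponents of linear systems of differential equations}, Differential Equations \textbf{30} (1994), no.~10, 1536--1545.

\bibitem[Boh14]{Bohl}
P.~Bohl, \emph{\"Uber Differentialungleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 284--313.

\bibitem[BP02]{BP}
L.~Barreira and Ya.B.~Pesin, \emph{Lyapunov Exponents and Smooth Ergodic Theory}, University Lecture Series, vol.~23, American Mathematical Society, Providence, RI, 2002.

\bibitem[CKS23]{CKS}
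A.~Czornik, K.~Kitzing, and S.~Siegmund, \emph{Spectra based on Bohl exponents and Bohl dichotomy for nonautonomous difference equations}, arXiv:2301.02536 (2023).

\bibitem[DPR17]{DPR}
T.S.~Doan, K.J.~Palmer, and M.~Rasmussen, \emph{The Bohl spectrum for linear nonautonomous differential equations}, J. Dynam. Differential Equations \textbf{29} (2017), 1459--1485. Statements are numbered as in arXiv:1507.01230.

\bibitem[Lya92]{Lya}
A.M.~Lyapunov, \emph{The General Problem of the Stability of Motion}, Taylor \& Francis, London, 1992. Russian original: Kharkov, 1892.

\bibitem[SS78]{SS}
R.J.~Sacker and G.R.~Sell, \emph{A spectral theory for linear differential systems}, J. Differential Equations \textbf{27} (1978), 320--358.

\end{thebibliography}

\end{document}
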